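# Beating Half for Stochastic Matching: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Khanna and Li proved that every graph has a subgraph of maximum degree $O(\log(1/p)/p)$ that preserves more than half of the expected maximum matching size when each edge survives with probability $p$. We give a short proof of a stronger statement: a deterministic local search finds a subgraph of maximum degree $2/(\varepsilon^2p)$ with ratio at least $2/3-3\varepsilon$. The proof uses only the Tutte–Berge formula, the variance of a binomial variable, and tangent lines to a parabola.

## 1. Introduction

Graphs are finite and simple, and need not be bipartite. Subgraphs keep all vertices and are identified with their edge sets. We write $\mu$ for maximum matching size and $t_+=\max(t,0)$.

Let $G$ be a graph on $n$ vertices, and let $G_p$ keep each edge independently with probability $p\in(0,1]$. In the *stochastic matching* problem [1], we choose a low-degree subgraph $H\subseteq G$ without seeing $G_p$. The *ratio* of $H$ is $\mathbb E\,\mu(H\cap G_p)/\mathbb E\,\mu(G_p)$.

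The main theorem of Assadi, Khanna and Li [2] gives an algorithm with maximum degree $O(\log(1/p)/p)$. Its ratio is at least $0.52$ for $p\le p_0$, and at least $1/2+\delta_0$ for all $p$, where $p_0,\delta_0>0$ are absolute constants. We prove the following.

**Theorem.** *Let $0<\varepsilon\le 1/3$. Given any $G$ and $p$, a deterministic algorithm running in time $\mathrm{poly}(n,1/\varepsilon)$ finds $H\subseteq G$ of maximum degree at most $2/(\varepsilon^2p)$ such that*

$$\mathbb E\,\mu(H\cap G_p)\ \ge\ \frac{1-3\varepsilon}{3/2+\varepsilon+\varepsilon^2}\;\mathbb E\,\mu(G_p)\ \ge\ \Big(\frac23-3\varepsilon\Big)\,\mathbb E\,\mu(G_p).$$

Taking $\varepsilon=1/20$ gives degree at most $800/p$ and ratio at least $0.85/1.5525>0.54$ for every $p$. This implies both parts of the theorem of [2], with $\delta_0=0.04$. It also removes the logarithm and the assumption $\mathbb E\,\mu(G_p)=\omega(1)$ made there. (For $p$ near $1$, where $\log(1/p)$ vanishes, degree $1$ already suffices: a maximum matching of $G$ has ratio at least $p$.)

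### Previous proofs

The proof in [2] combines a structure theorem for $b$-matchings, an earlier $(1/2-\varepsilon)$-approximation, a nonlinear program counting augmenting paths, and a second algorithm for large $p$. Several later results imply the same theorem.

- Behnezhad, Farhadi, Hajiaghayi and Reyhani [3] obtain ratio $0.6568$ with degree $O(\log(1/p)/p)$. They take a union of sampled matchings, split the edges into crucial and noncrucial ones, and build a fractional matching by a separate procedure for each class.
- Assadi and Bernstein [4] obtain $2/3-\varepsilon$ with degree $O_\varepsilon(\log(1/p)/p)$. They use the *edge-degree constrained subgraph* (EDCS) of Bernstein and Stein [5, 6].
- Derakhshan and Saneian [7] obtain $0.68$ with degree $O(1/p)$, even for weighted graphs.
- Ratio $1-\varepsilon$ was first reached by Behnezhad, Derakhshan and Hajiaghayi [8], and the degree was reduced in [9]. The best known result is due to Behnezhad [10], who reaches $1-\varepsilon$ with degree $\mathrm{poly}(1/\varepsilon)/p$. His proof adds a decorrelation lemma to the crucial/noncrucial analysis. That lemma is proved with random vertex weights, a martingale, a calibration process and a limit argument.

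To our knowledge the simplest of these proofs is that of [4]. It has three stages:

1. Prove that an EDCS of a bipartite graph contains a nearly $2/3$-approximate matching, using Hall's theorem.
2. Extend this to general graphs, using a random bipartition, Chernoff bounds and the Lovász Local Lemma.
3. Since $H\cap G_p$ need not be an EDCS of $G_p$, construct subgraphs of both for which the EDCS property holds again, and bound the loss.

Behnezhad [11] gives an alternative to the first two stages, based on the Gallai–Edmonds decomposition and a classification of augmenting paths.

### What is new

Our contribution is the proof. We do not improve the ratio of [10].

We also use an EDCS, but we use no previous result about it. One calculation replaces all three stages above. We put the *same* small weight on every surviving edge of $H$, and add weight $1$ on those that lie in an optimal matching of $G_p$. Two losses arise: some vertices are overloaded, and some optimal edges are missing from $H$. The key observation is that, at each vertex, their sum is bounded by one quadratic expression that does not depend on the optimal matching. The uniform weights pay for this expression in expectation.

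No bipartite reduction, Local Lemma, exponential tail bound, repair of the EDCS, or augmenting path is needed.

The subgraph and its construction by local search come from [5, 6], and its use for this problem comes from [4]. Fractional matchings that are small outside one matching appear in [3, 6]. Trimming overloaded vertices and bounding overload by variance are standard devices, also used in [10]. We prove everything we need except the following textbook fact [12].

**Tutte–Berge formula.** *Every graph $K$ has a vertex set $S$ such that $\mu(K)=|S|+\sum_C\lfloor |C|/2\rfloor$, where $C$ ranges over the vertex sets of the components of $K-S$.*

## 2. The proof

### 2.1 The algorithm

Put $h=\varepsilon^2p$, and let $x_v=h\deg_H(v)$ be the scaled degree of $v$ in the current subgraph $H$. We want

$$x_u+x_v\le 2-\varepsilon\qquad\text{for all }uv\in H, \tag{1}$$

$$x_u+x_v\ge 2-3\varepsilon\qquad\text{for all }uv\in G\setminus H. \tag{2}$$

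Start with $H$ empty. As long as possible, delete an edge violating (1) or add an edge violating (2).

To see that this stops, let $\Phi=\sum_v(x_v-1+\varepsilon)^2$. Adding $(+)$ or deleting $(-)$ a violating edge $uv$ changes $\Phi$ by

$$\pm2h(x_u+x_v-2+2\varepsilon)+2h^2\ <\ -2h\varepsilon+2h^2\ \le\ -h\varepsilon .$$

Since $\Phi$ is nonnegative and starts at most $n$, there are at most $n/(h\varepsilon)$ steps. This is at most $2n^2/\varepsilon$ if $hn\ge1/2$. If $hn<1/2$, no edge is ever deleted, so there are at most $n^2$ steps.

Fix the final $H$. By (1), its maximum degree is at most $2/h=2/(\varepsilon^2p)$.

### 2.2 From edge weights to a matching

For edge weights $y$, the *load* of a vertex $v$ is $y(v)=\sum_{e\ni v}y_e$.

**Lemma.** *Let $c,\delta\ge0$. Let $y$ be nonnegative weights on the edges of a graph $K$, with $y_e\le\delta$ for every edge outside some matching $N$. Then*

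$$(c+\delta)\,\mu(K)\ \ge\ \sum_e y_e-\sum_v\big(y(v)-c\big)_+ .$$

*Proof.* Visit the vertices in turn. Whenever the current vertex has load above $c$, lower the weights of its edges until its load is $c$. Loads never increase, so this removes total weight at most $\sum_v(y(v)-c)_+$. It remains to show that the remaining weight is at most $(c+\delta)\mu(K)$.

Take $S$ from the Tutte–Berge formula. The edges meeting $S$ weigh at most $c|S|$. The edges inside a component of $K-S$ with $2m$ vertices weigh at most $cm$.

In a component with $2m+1$ vertices, some vertex is not matched by $N$ within the component. Its at most $2m$ edges there weigh at most $2m\delta$ in total. Each of the other $2m$ vertices has load at most $c$. So the edges inside the component weigh at most $(2m\delta+2mc)/2=(c+\delta)m$.

Summing these bounds proves the lemma. ∎

### 2.3 The ratio

Fix a realization $G_p$ and a maximum matching $M$ of it. Put

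$$K=H\cap G_p,\qquad X_v=\varepsilon^2\deg_K(v).$$

Let $I_v$ indicate that $v$ is covered by $M\cap H$, and let $J_v$ indicate that $v$ is covered by $M\setminus H$. Then $I_v+J_v\le1$.

Give every edge of $K$ weight $\varepsilon^2$, and add $1$ on each edge of the matching $M\cap H\subseteq K$. The load of $v$ is $X_v+I_v$. The Lemma, with $c=3/2+\varepsilon$ and $\delta=\varepsilon^2$, gives

$$\big(\tfrac32+\varepsilon+\varepsilon^2\big)\mu(K)\ \ge\ |M\cap H|+\sum_v\Big[\frac{X_v}{2}-\big(X_v+I_v-\tfrac32-\varepsilon\big)_+\Big]. \tag{3}$$

For the other edges of $M$, condition (2) gives

$$\sum_vJ_v\big(x_v-\tfrac12\big)\ =\sum_{uv\in M\setminus H}(x_u+x_v-1)\ \ge\ (1-3\varepsilon)\,|M\setminus H|. \tag{4}$$

The key inequality is that, for every vertex $v$,

$$\big(X_v+I_v-\tfrac32-\varepsilon\big)_+ +J_v\big(x_v-\tfrac12\big)\ \le\ \frac{x_v^2}{2}+\frac{(X_v-x_v)^2}{4\varepsilon}. \tag{5}$$

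Indeed, since $(s+t)_+\le s_++t_+$, the left side is at most

$$\Big[\big(x_v+I_v-\tfrac32\big)_+ +J_v\big(x_v-\tfrac12\big)\Big]+\big(X_v-x_v-\varepsilon\big)_+ .$$

As $I_v+J_v\le 1$, the bracket equals one of $0$, $x_v-\frac32$, $x_v-\frac12$ and $2x_v-2$. Each is at most $x_v^2/2$, because $x-\frac12$ and $2x-2$ are the tangents to $x^2/2$ at $x=1$ and $x=2$. For the last term use $(t-\varepsilon)_+\le t^2/(4\varepsilon)$, which follows from $(t-2\varepsilon)^2\ge0$. This proves (5).

Substituting (5) into (3) and then applying (4), we get

$$\big(\tfrac32+\varepsilon+\varepsilon^2\big)\mu(K)\ \ge\ (1-3\varepsilon)\,\mu(G_p)+\sum_v\Big[\frac{X_v}{2}-\frac{x_v^2}{2}-\frac{(X_v-x_v)^2}{4\varepsilon}\Big]. \tag{6}$$

This holds for every realization, and the sum no longer involves $M$.

Since $\deg_K(v)$ is binomial with parameters $\deg_H(v)$ and $p$, we have $\mathbb E X_v=x_v$ and $\operatorname{Var}X_v\le\varepsilon^2x_v$. So the expectation of the sum in (6) is at least

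$$\frac12\sum_v x_v\Big(1-\frac\varepsilon2-x_v\Big)\ =\ \frac h2\sum_{uv\in H}\big(2-\varepsilon-x_u-x_v\big)\ \ge\ 0 .$$

The equality uses $x_v=h\deg_H(v)$, and the inequality is (1).

Taking expectations in (6) therefore proves the first inequality of the Theorem. The second follows from

$$\big(\tfrac23-3\varepsilon\big)\big(\tfrac32+\varepsilon+\varepsilon^2\big)=1-\tfrac{23}{6}\varepsilon-\tfrac73\varepsilon^2-3\varepsilon^3\le1-3\varepsilon. \qquad ∎$$

## 3. Two consequences of the proof

**Less independence suffices.** We used only the mean and variance of each $X_v$. So the Theorem still holds if each edge survives with probability $p$ and every two edges sharing a vertex survive independently. All other correlations may be arbitrary.

**The deterministic EDCS theorem.** Let $0<\beta^-\le\beta$. Suppose $\deg_H(u)+\deg_H(v)$ is at most $\beta$ for $uv\in H$ and at least $\beta^-$ for $uv\in G\setminus H$. Repeat Section 2.3 with $G_p=G$, uniform weight $\delta=2/\beta$, capacity $c=3/2$, and $X_v=x_v=2\deg_H(v)/\beta$. There is no variance term, we have $\sum_v x_v^2\le\sum_v x_v$, and the factor in (4) becomes $2\beta^-/\beta-1$. Hence

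$$\mu(H)\ \ge\ \frac{4\beta^--2\beta}{3\beta+4}\,\mu(G).$$

This recovers the result of [11] that $\beta=O(1/\varepsilon)$ suffices for ratio $2/3-\varepsilon$ in general graphs.

## References

1. A. Blum, J. P. Dickerson, N. Haghtalab, A. D. Procaccia, T. Sandholm, A. Sharma. Ignorance is almost bliss: Near-optimal stochastic matching with few queries. EC 2015. arXiv:1407.4094.
2. S. Assadi, S. Khanna, Y. Li. The stochastic matching problem: Beating half with a non-adaptive algorithm. EC 2017. arXiv:1705.02280.
3. S. Behnezhad, A. Farhadi, M. Hajiaghayi, N. Reyhani. Stochastic matching with few queries: New algorithms and tools. SODA 2019. arXiv:1811.03224.
4. S. Assadi, A. Bernstein. Towards a unified theory of sparsification for matching problems. SOSA 2019. arXiv:1811.02009.
5. A. Bernstein, C. Stein. Fully dynamic matching in bipartite graphs. ICALP 2015.
6. A. Bernstein, C. Stein. Faster fully dynamic matchings with small approximation ratios. SODA 2016.
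7. M. Derakhshan, M. Saneian. Query efficient weighted stochastic matching. ICALP 2025. arXiv:2311.08513.
8. S. Behnezhad, M. Derakhshan, M. Hajiaghayi. Stochastic matching with few queries: $(1-\varepsilon)$ approximation. STOC 2020. arXiv:2002.11880.
9. A. Azarmehr, S. Behnezhad, A. Ghafari, R. Rubinfeld. Stochastic matching via in-n-out local computation algorithms. STOC 2025. arXiv:2411.08805.
10. S. Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.
11. S. Behnezhad. Improved analysis of EDCS via Gallai–Edmonds decomposition. arXiv:2110.05746, 2021.
12. L. Lovász, M. D. Plummer. *Matching Theory*, Chapter 3. AMS Chelsea, 2009.
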